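# Convergence of the toric Calabi flow by the maximum principle on polydiscs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang proved that on an analytically uniformly K-stable toric manifold, a modified Calabi flow with bounded curvature converges exponentially to an extremal metric. We give a short direct proof. A toric manifold is a union of polydiscs whose distinguished boundaries are one and the same torus orbit. We control the metric on one orbit, and the maximum principle carries this control to the whole manifold. Exponential decay then follows from Taylor's formula on the polytope.

## 1. The theorem and earlier proofs

Let $X$ be a compact toric Kähler manifold of complex dimension $n$. Let $P=\{x\in\mathbb R^n:\ell_k(x)>0\text{ for all }k\}$ be its open Delzant polytope, where $\ell_k=\nu_k\cdot x+c_k$ and the $\nu_k$ are primitive integer vectors. On the facet $\ell_k=0$, let $d\sigma$ be Lebesgue measure divided by $|\nu_k|$.

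Torus-invariant metrics in the Kähler class are described by symplectic potentials $u$. These are convex functions with $u-\frac12\sum\ell_k\log\ell_k\in C^\infty(\bar P)$. The matrix $H=(D^2u)^{-1}$ is smooth on $\bar P$, and the scalar curvature is $S_u=-\sum\partial_{x_i}\partial_{x_j}H^{ij}$. Let $\theta$ be the affine function for which
$$\mathcal L(w)=2\int_{\partial P}w\,d\sigma-\int_P\theta w\,dx$$
vanishes on all affine $w$.

Let $\mathcal C$ be the set of convex functions that are continuous on $\bar P$ and smooth in $P$. Fix $x_0\in P$, and call $w\in\mathcal C$ *normalized* if $w(x_0)=0$ and $Dw(x_0)=0$. The pair $(X,P)$ is *analytically uniformly K-stable* if for some $\lambda>0$
$$\mathcal L(w)\ge\lambda\int_{\partial P}w\,d\sigma\qquad\text{for all normalized }w\in\mathcal C. \tag{1}$$

The Calabi flow is $\dot u=\underline S-S_u$, where $\underline S$ is the average scalar curvature. Adding the affine function $t(\theta-\underline S)$ to $u$ gives the *modified Calabi flow*
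$$\dot u=\theta-S_u .$$
The two flows differ by automorphisms of $X$, so they have the same lifetime and the same curvature bounds. We write the Kähler forms of the modified flow as $\omega(t)=\omega_0+2\sqrt{-1}\,\partial\bar\partial\varphi(t)$, where $\varphi(t)$ is the difference of the Legendre transforms of $u(t)$ and $u_0=u(0)$.

**Theorem 1** (Huang [H, Theorem 1.3]). *Assume (1). Suppose the Calabi flow from a torus-invariant metric has uniformly bounded Riemann curvature on its maximal interval $[0,T)$. Then $T=\infty$, and the modified flow converges exponentially to an extremal metric $\omega_0+2\sqrt{-1}\,\partial\bar\partial\varphi_\infty$. More precisely, there is $\delta>0$ such that*
$$\|\varphi(t)-\varphi_\infty\|_{C^k(X)}\le C_ke^{-\delta t}\qquad\text{for every }k.$$

### Earlier proofs

Huang [H] bounds $\sup u$ by analysing curvature components along the edges of $P$. He then applies the compactness and smoothing theorems of Chen–He [CH], the distance-decreasing theorem of Calabi–Chen [CaC], and the stability theorem of Huang–Zheng [HZ].

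The shortest earlier argument we know is Székelyhidi's [Sz]. It applies to any compact Kähler manifold with proper Mabuchi energy, and he notes that it adapts to extremal metrics. It argues by contradiction, using the $\varepsilon$-regularity theorem for harmonic maps and the results of Guedj–Zeriahi on finite-energy potentials and their Lelong numbers. In the toric case, properness comes from [D] and [ZZ].

Later work weakened the curvature hypothesis with deeper tools. Chen–Darvas–He [CDH] treat bounded Ricci curvature using Kołodziej's estimate. Li–Zhang–Zheng [LZZ], building on the estimates of Chen–Cheng [CC], need only an $L^p$ bound on the scalar curvature with $p>n$. We do not reprove these extensions.

### What is new

The contribution is the proof, which replaces the tools above as follows.

| Task | Earlier tools | Here |
|---|---|---|
| Bound the potential and the metric | Edge analysis and [CH]; or pluripotential theory; or Chen–Cheng estimates | A radial subharmonic function is nondecreasing |
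| Bound first derivatives of the metric | Regularity for the Monge–Ampère equation | Stokes' formula on a disc |
| Prevent drift by automorphisms | A subsequential limit and [CaC] | The affine part of $u$ is conserved |
| Obtain exponential decay | Stability near an extremal metric [HZ] | Taylor's formula on $P$ |

No subsequences are taken, and no extremal metric is needed in advance. Proposition 2 below also contains Huang's $L^\infty$ estimate [H, Theorem 3.1].

Several ingredients are borrowed. The coercivity argument in §4.1 is Donaldson's [D, §5.1]. The curvature inequality in Step 1 of §3 is the familiar Chern–Lu computation. Related uses of subharmonicity appear in [CDH] and, in toric charts, in [CLS, §7]. The averaging in §4.2 follows the usual proof of the Poincaré inequality on a convex domain, and §§4.3–4.4 are a standard bootstrap and interpolation. All these arguments are written out below.

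### Results quoted without proof

We use the toric formulas of §2, short-time existence and uniqueness of the Calabi flow for smooth data [CH], and the Sobolev and interpolation inequalities on a fixed compact manifold. We also use two classical linear estimates for smooth functions $w$ on Euclidean domains $\Omega'\Subset\Omega$.

**(E)** ([GT, Chapters 3–4].) Bounds on $|w|$ and $|\Delta w|$ in $\Omega$ give a bound on $w$ in $C^{1,1/2}(\Omega')$. If $\Delta w$ is also bounded in $C^{1,1/2}(\Omega)$, then $w$ is bounded in $C^{3,1/2}(\Omega')$.

**(P)** (Interior Schauder estimate [F], [DZ].) Suppose $\dot w+\sum_{|\beta|=4}a_\beta\partial^\beta w=h$ on $\Omega\times[t-\tau,t]$, with $\sum a_\beta\xi^\beta\ge\Lambda^{-1}|\xi|^4$. If $a_\beta,h,w$ have $C^{\alpha,\alpha/4}$ norms at most $\Lambda$, where $0<\alpha<1$, then $\|w(t)\|_{C^{4,\alpha}(\Omega')}\le C(\Lambda,\alpha,\tau,\Omega,\Omega')$.

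## 2. Toric formulas

The facts in this section are standard; see [D, §3] or [A].

On the dense orbit $(\mathbb C^*)^n$ put $y_i=\log|z_i|$. The Kähler form associated with $u$ is $\omega=2\sqrt{-1}\,\partial\bar\partial\Phi$, where
$$\Phi(y)=\sup_{x\in P}\,\bigl(x\cdot y-u(x)\bigr).$$
The moment map is $x=D\Phi(y)$. It satisfies $y=Du(x)$ and $D^2\Phi(y)=H(x)$, and it pushes $\omega^n/n!$ forward to $(2\pi)^ndx$.

**Vertex charts.** At a vertex $v$, take as coordinates $x_1,\dots,x_n$ the functions $\ell_k$ that vanish at $v$. Then $P$ lies in the positive orthant and agrees with it near $0$. The corresponding coordinates $z_i$ extend to a chart $\mathbb C^n\subset X$ that does not depend on $u$.

The Legendre transform computed in these coordinates differs from the original one by a fixed linear function. We still call it $\Phi$. It extends to a smooth, torus-invariant, strictly plurisubharmonic function on $\mathbb C^n$. With $\partial_i=\partial/\partial z_i$ and $g_{i\bar j}=\partial_i\partial_{\bar j}\Phi$, we have
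$$x_i=2z_i\partial_i\Phi,\qquad H^{ij}=\partial_{y_i}\partial_{y_j}\Phi=4z_i\bar z_j\,g_{i\bar j}\qquad\text{(no summation)}. \tag{2}$$
The Christoffel symbols $\Gamma^p_{ki}=g^{p\bar q}\partial_kg_{i\bar q}$ and the curvature satisfy
$$\partial_{\bar l}\Gamma^p_{ki}=-g^{p\bar q}R_{i\bar qk\bar l},\qquad
\partial_k\partial_{\bar l}g_{i\bar j}=-R_{i\bar jk\bar l}+g_{p\bar q}\Gamma^p_{ki}\overline{\Gamma^q_{lj}}. \tag{3}$$
Also $S_u=-g^{i\bar j}\partial_i\partial_{\bar j}\log\det g$. We measure curvature using $g_{i\bar j}$, which changes the Riemannian norm only by a universal factor. The symbols $g_{i\bar i}$ and $g^{i\bar i}$ always denote single diagonal entries.

**Integration by parts** [D, Lemma 3.3.5]. For every symplectic potential $u$ and every $w\in\mathcal C$,
$$\int_P(S_u-\theta)\,w\,dx=\mathcal L(w)-\int_P\operatorname{tr}(H\,D^2w)\,dx. \tag{4}$$
By linearity, (4) also holds for $w\in C^\infty(\bar P)$.

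Throughout, $d(x)=\operatorname{dist}(x,\partial P)$, and $B=B(x_0,r)$ is a fixed ball with $\bar B\subset P$.

## 3. The a priori estimate

Fix a symplectic potential $u_0$, with Legendre transform $\Phi_0$ and Kähler form $\omega_0$. This section involves neither the flow nor stability.

**Proposition 2.** *Let $u$ be a symplectic potential with $\int_P|u|\,dx\le A$ and $|\mathrm{Rm}|\le K$, and put $\varphi=\Phi-\Phi_0$. There is $C=C(P,u_0,A,K)$ such that*

- *(a) $|u|\le C$ and $C^{-1}\omega_0\le\omega\le C\omega_0$;*
- *(b) $H(x)\ge C^{-1}d(x)\,I$ on $P$;*
- *(c) $\|\varphi\|_{C^{3,1/2}(X)}\le C$.*

*Proof.* The positive constants $c,C$ depend only on the stated data. Since $u$ is convex and bounded in $L^1$, it is uniformly bounded on each fixed compact subset of $P$.

**Step 1: monotonicity.** Work in a vertex chart. For a nowhere vanishing holomorphic vector field $\xi$ and a $(1,0)$-vector $\eta$,
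$$\partial_\eta\partial_{\bar\eta}\log|\xi|^2
=\frac{|\nabla_\eta\xi|^2|\xi|^2-|\langle\nabla_\eta\xi,\xi\rangle|^2}{|\xi|^4}-\frac{R(\xi,\bar\xi,\eta,\bar\eta)}{|\xi|^2}
\ \ge\ -K|\eta|^2 .$$
For a holomorphic 1-form the curvature term changes sign, so the same inequality holds. Since $|\eta|^2=\partial_\eta\partial_{\bar\eta}\Phi$, the function $\log|\xi|^2+K\Phi$ is plurisubharmonic in both cases.

For $\xi=\partial_i$ or $\xi=dz_i$, this function is also torus-invariant. A radial subharmonic function on $\mathbb C$ is nondecreasing in the radius, by the maximum principle. Hence
$$\Phi,\quad e^{K\Phi}g_{i\bar i},\quad e^{K\Phi}g^{i\bar i}\quad\text{are nondecreasing in each }|z_j|. \tag{5}$$

**Step 2: one good orbit.** Let $|u|\le C_1$ on $\bar B$, and put $M=3C_1/r^2$. The function $u-M|x-x_0|^2$ attains its maximum over $\bar B$ at an interior point $x^*$. Put $y^*=Du(x^*)$. Then
$$|y^*|\le2Mr,\qquad H(x^*)\ge(2M)^{-1}I,\qquad |\Phi(y^*)|=|x^*\cdot y^*-u(x^*)|\le C .$$

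Express $y^*$ in the coordinates of a vertex $v$, and set
$$z^*=(e^{y_1^*},\dots,e^{y_n^*}),\qquad Q_v=\{z\in\mathbb C^n:|z_i|\le z_i^*\text{ for all }i\}.$$
Thus $c\le z_i^*\le C$.

*The polydiscs $Q_v$ cover $X$.* Indeed, given $y$, the linear function $x\mapsto x\cdot(y-y^*)$ attains its maximum over $\bar P$ at some vertex. In the coordinates of that vertex, this says that $y_i\le y_i^*$ for all $i$. So the compact set $\bigcup_vQ_v$ contains the dense orbit, and therefore equals $X$.

By (2), the lower bound on $H(x^*)$ gives $g^{i\bar i}(z^*)\le C$. To bound $g_{i\bar i}(z^*)$, consider the segment $y^*+se_i$, $0\le s\le1$. The function $\Phi$ is bounded on it, because $D\Phi$ takes values in $P$. So (5) and (2) give
$$g_{i\bar i}(z^*)\le C\int_0^1\partial_{y_i}^2\Phi(y^*+se_i)\,ds\le C,$$
since the integral is the increment of the bounded function $x_i$. Applying (5) again,
$$g_{i\bar i}+g^{i\bar i}\le Ce^{-K\Phi}\qquad\text{on }Q_v. \tag{6}$$

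**Step 3: proof of (a).** Let $\psi(s)=\Phi(e^sz^*)$ for $s\le0$. By (2) and (6),
$$\psi''(s)=4\sum_{i,j}z_i\bar z_jg_{i\bar j}\Big|_{z=e^sz^*}\le Ce^{2s-K\psi(s)}.$$
Fix $a\in P$ so close to the vertex that $K\sum a_i\le1$. The definition of the Legendre transform gives
$$K\psi(s)\ge K\Bigl(a\cdot y^*+s\sum a_i-u(a)\Bigr)\ge s-C .$$
Therefore $\psi''(s)\le Ce^s$. Since $\Phi$ is smooth at $z=0$, we have $\psi'(s)\to0$ as $s\to-\infty$. Integrating twice gives $\psi(0)-\psi(-\infty)\le C$.

By (5), $\psi(0)$ and $\psi(-\infty)$ are the maximum and minimum of $\Phi$ on $Q_v$. By Step 2, $|\psi(0)|\le C$. Thus $|\Phi|\le C$ on $Q_v$, and (6) yields
$$cI\le(g_{i\bar j})\le CI\qquad\text{on }Q_v. \tag{7}$$
The $Q_v$ cover $X$, and each lies in a fixed compact subset of its chart. Hence $|\varphi|\le C$ and $c\,\omega_0\le\omega\le C\omega_0$ on $X$. Taking Legendre transforms gives $|u-u_0|\le C$.

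**Step 4: proof of (b).** On $Q_v$, (2) and (7) give
$$x_i=\int_{-\infty}^{y_i}4|z_i|^2g_{i\bar i}\,dy_i\le C|z_i|^2 .$$
Consequently
$$H\ge c\operatorname{diag}(|z_i|^2)\ge c\operatorname{diag}(x_i)\ge c\,d(x)\,I.$$
Every $x\in P$ is the image of a point of some $Q_v$. The finitely many coordinate changes affect only the constant.

**Step 5: proof of (c).** Fix any ball centred at $0$ in a vertex chart. By Step 3, $\Phi$, $g$ and $g^{-1}$ are bounded on it. Hence so are the components $R_{i\bar jk\bar l}$.

Let $\Gamma$ be any Christoffel symbol. Invariance of $\Phi$ under $z\mapsto\zeta z$ for $|\zeta|=1$ gives $\Gamma(\zeta z)=\zeta^{-1}\Gamma(z)$. By Stokes' formula,
$$\Gamma(z)=\frac1{2\pi\sqrt{-1}}\oint_{|\zeta|=1}\Gamma(\zeta z)\,d\zeta
=\frac1\pi\int_{|\zeta|\le1}\sum_l\bar z_l\,(\partial_{\bar l}\Gamma)(\zeta z)\,dA(\zeta).$$
The first identity in (3) now bounds $\Gamma$, and the second then bounds $\partial_k\partial_{\bar l}g_{i\bar j}$. So $\Phi$, $\Delta\Phi$ and $\Delta^2\Phi$ are bounded, where $\Delta$ is the Euclidean Laplacian. Applying (E) to $\Delta\Phi$ and then to $\Phi$ proves (c). ∎

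A normalized $w\in\mathcal C$ is nonnegative and nondecreasing along rays from $x_0$. Therefore
$$\int_P|w|\,dx\le C\int_{\partial P}w\,d\sigma. \tag{8}$$
In particular, part (a) contains [H, Theorem 3.1].

## 4. Proof of Theorem 1

Let $u=u(t)$ be the modified flow, and put $f=S_u-\theta=-\dot u$. By (4), $f$ is orthogonal in $L^2(P)$ to all affine functions. Constants in this section are independent of $t\in[0,T)$.

### 4.1 The $L^1$ bound

Put $H_0=(D^2u_0)^{-1}$, and consider the modified Mabuchi energy
$$\mathcal M(u)=\mathcal L(u)-\int_P\log\det(H_0D^2u)\,dx .$$
The integrand is smooth on $\bar P$, because both $H_0D^2u=I+H_0D^2(u-u_0)$ and its inverse $I-HD^2(u-u_0)$ are. By (4),
$$\frac{d}{dt}\mathcal M(u)=\mathcal L(\dot u)-\int_P\operatorname{tr}(HD^2\dot u)\,dx=-\int_Pf^2\,dx\le0.$$

Let $\tilde u$ be the normalized function that differs from $u$ by an affine function, and put $b=\int_{\partial P}\tilde u\,d\sigma$. Identity (4) for the potential $u_0$, together with (8), gives
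$$\int_P\operatorname{tr}(H_0D^2u)\,dx=2b-\int_PS_{u_0}\tilde u\,dx\le C_0b .$$
Apply the inequality $\log s\le\varepsilon s+C_\varepsilon$ to the eigenvalues of $H_0D^2u$, which are positive. Using (1), we obtain
$$\mathcal M(u_0)\ge\mathcal M(u)\ge(\lambda-\varepsilon C_0)\,b-C_\varepsilon' .$$
Taking $\varepsilon=\lambda/(2C_0)$ bounds $b$, and hence $\|\tilde u\|_{L^1}$.

Let $\Pi$ be the $L^2(P)$-orthogonal projection onto affine functions. It is a bounded operator on $L^1(P)$. Since $\Pi\dot u=0$, we have
$$u=\tilde u-\Pi\tilde u+\Pi u_0 .$$
Thus $\|u\|_{L^1}\le C$, and Proposition 2 holds uniformly along the flow.

### 4.2 Exponential decay

Let $E(t)=\int_Pf^2\,dx$. Differentiate (4) in $t$ with $w\in C^\infty(\bar P)$ fixed, use $\dot H=H(D^2f)H$, and then set $w=f(t)$. By Proposition 2(b),
$$E'=-2\int_P\operatorname{tr}(H\,D^2f\,H\,D^2f)\,dx\le-c\int_Pd^2\,|D^2f|^2\,dx. \tag{9}$$

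For $a\in B$, let $q_a$ be the first-order Taylor polynomial of $f$ at $a$. For $x\in P$ and $0\le s\le1$, write $p=(1-s)a+sx$. The function $d$ is concave, so $d(p)\ge(1-s)d(a)\ge c(1-s)$. Taylor's formula gives
$$|f(x)-q_a(x)|\le C\int_0^1(1-s)\,|D^2f(p)|\,ds\le C\int_0^1d(p)\,|D^2f(p)|\,ds .$$
Since $f\perp q_a$, we have $E\le\int_P|f-q_a|^2dx$. Average over $a\in B$ and use the Cauchy–Schwarz inequality:
$$E\le C\int_0^1\!\!\int_B\!\int_Pd(p)^2|D^2f(p)|^2\,dx\,da\,ds\le C\int_Pd^2\,|D^2f|^2\,dx .$$
In the last step, change variables from $x$ to $p$ when $s\ge\frac12$, and from $a$ to $p$ when $s\le\frac12$. In either case the Jacobian factor is at most $2^n$.

Together with (9), this gives $E'\le-4\delta E$ for some $\delta>0$. Legendre duality gives $\dot\varphi(y)=-\dot u(x)=f(x)$ at $x=D\Phi(y)$. The volume forms $\omega^n$ and $\omega_0^n$ are uniformly comparable, so
$$\|\dot\varphi(t)\|_{L^2(X,\omega_0)}\le CE(t)^{1/2}\le Ce^{-2\delta t}. \tag{10}$$

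### 4.3 Higher derivatives

In a vertex chart, the equation $\dot\Phi=S_u-\theta(x)$ has the form
$$\dot\Phi+g^{i\bar j}g^{k\bar l}\,\partial_i\partial_{\bar j}\partial_k\partial_{\bar l}\Phi=F(z,\partial\Phi,\partial^2\Phi,\partial^3\Phi). \tag{11}$$
Here $F$ is a fixed function of $z$ and of the real spatial derivatives of $\Phi$, smooth wherever $g>0$. By Proposition 2(a), the equation is uniformly parabolic on compact subsets of the chart. The curvature bound gives $|\dot\varphi|\le C$.

We claim that for every $m\ge3$ there is $\alpha\in(0,1)$ such that $\varphi(t)$ is bounded in $C^{m,\alpha}(X)$ on $[0,T)$. The case $m=3$ is Proposition 2(c). Assume the claim for $m$. Interpolating between $C^0$ and $C^{m,\alpha}$ gives
$$\|\varphi(t)-\varphi(t')\|_{C^m}\le C|t-t'|^{\alpha/(m+\alpha)} .$$
So the spatial derivatives of $\Phi$ of order at most $m$ are uniformly Hölder in space and time on compact subsets of each chart.

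Differentiate (11) $m-3$ times in space. Each derivative $w$ of $\Phi$ of order $m-3$ then solves an equation of the type in (P). Its coefficients and right side are smooth functions of $z$ and of derivatives of $\Phi$ of order at most $m$, so they are uniformly Hölder.

Fix $\tau\in(0,T)$. For $t\ge\tau$, estimate (P) on $[t-\tau,t]$ bounds $\varphi(t)$ in $C^{m+1,\alpha'}$ for some $\alpha'>0$. On $[0,\tau]$ such a bound holds because the flow is smooth. This proves the claim. By (11), $\dot\varphi$ is also bounded in every $C^k$.

### 4.4 Convergence

If $T$ were finite, $\varphi(t)$ would converge smoothly as $t\to T$. The limit would be a Kähler potential by Proposition 2(a), and short-time existence would continue the flow. Hence $T=\infty$.

For every $m$, interpolation, §4.3 and (10) give
$$\|\dot\varphi\|_{W^{m,2}}^2\le C_m\|\dot\varphi\|_{L^2}\,\|\dot\varphi\|_{W^{2m,2}}\le C_m'\,e^{-2\delta t}.$$
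By the Sobolev embedding, $\|\dot\varphi\|_{C^k}\le C_ke^{-\delta t}$ for every $k$. Integrating in time gives a smooth limit $\varphi_\infty$ with the stated rate of convergence.

The limiting form is Kähler by Proposition 2(a). Since $\dot\varphi\to0$, its scalar curvature is the affine function $\theta$ of its moment map. The gradient of the scalar curvature is therefore holomorphic, so the limit is extremal. ∎

## References

[A] V. Apostolov, *The Kähler geometry of toric manifolds*, arXiv:2208.12493.

[CaC] E. Calabi and X. X. Chen, *The space of Kähler metrics II*, J. Differential Geom. 61 (2002), 173–193.

[CC] X. X. Chen and J. Cheng, *On the constant scalar curvature Kähler metrics (I): A priori estimates*, J. Amer. Math. Soc. 34 (2021), 909–936.

[CDH] X. X. Chen, T. Darvas and W. He, *Compactness of Kähler metrics with bounds on Ricci curvature and I functional*, arXiv:1712.05095.

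[CH] X. X. Chen and W. He, *On the Calabi flow*, Amer. J. Math. 130 (2008), 539–570.

[CLS] B. Chen, A.-M. Li and L. Sheng, *Extremal metrics on toric surfaces*, arXiv:1008.2607.

[D] S. K. Donaldson, *Scalar curvature and stability of toric varieties*, J. Differential Geom. 62 (2002), 289–349.

[DZ] H. Dong and H. Zhang, *The Schauder estimates for higher-order parabolic systems with time irregular coefficients*, arXiv:1307.5013.

[F] A. Friedman, *Interior estimates for parabolic systems of partial differential equations*, J. Math. Mech. 7 (1958), 393–417.

[GT] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[H] H. Huang, *Convergence of the Calabi flow on toric varieties and related Kähler manifolds*, arXiv:1207.5969.

[HZ] H. Huang and K. Zheng, *Stability of Calabi flow near an extremal metric*, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 11 (2012), 167–175.

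[LZZ] H. Li, L. Zhang and K. Zheng, *Calabi flow with bounded $L^p$ scalar curvature*, arXiv:2312.05816.

[Sz] G. Székelyhidi, *Remark on the Calabi flow with bounded curvature*, arXiv:1209.2649.

[ZZ] B. Zhou and X. Zhu, *Relative K-stability and modified K-energy on toric manifolds*, Adv. Math. 219 (2008), 1327–1362.
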